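\documentclass[a4paper,UKenglish]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\mtl}{\mathsf{MTL}}
\newcommand{\mitl}{\mathsf{MITL}}
\newcommand{\tptl}{\mathsf{TPTL}}
\newcommand{\ltl}{\mathsf{LTL}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\jump}{\mathsf{jump}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Model Checking Continuous-Time Markov Chains against Metric Temporal Logic without a Time Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Continuous-time Markov chains (CTMCs) are a basic model of stochastic real-time systems. Metric Temporal Logic (MTL) and its non-punctual fragment MITL are basic languages for specifying such systems. Known algorithms for the probability that a CTMC meets a linear real-time specification need either a deterministic timed automaton or a bound on time, and neither option covers MITL. We remove both restrictions. For MITL[U,S] in the continuous semantics, and for all of MTL[U,S] in the pointwise semantics, deciding whether the probability is positive, or equal to one, is EXPSPACE-complete, and the probability can be computed to any precision. These results extend to semi-Markov processes. For MTL in the continuous semantics, we show that the probability cannot be approximated at all. The decision procedure adapts the normalization by first and last occurrences that Krishna, Madnani, Mazo and Pandya used for non-adjacent TPTL.
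\end{abstract}

\section{Introduction}

Metric Temporal Logic ($\mtl$) attaches timing intervals to the modalities of $\ltl$, and $\mitl$ is the fragment in which no interval is a single point \cite{AH93,AFH96}. Formulae are read either \emph{continuously}, at all real times, or \emph{pointwise}, at events only. A continuous-time Markov chain (CTMC) generates timed behaviours at random, by waiting in each state for an exponentially distributed time and then jumping. The model checking problem asks for the probability $\Pr(\varphi)$ that the behaviour satisfies $\varphi$. For example,
\[
\G\F\,\big(\mathit{busy}\wedge \G_{(0,10)}(\mathit{req}\to\F_{[1,2]}\,\mathit{ack})\big)
\]
says that, again and again, the system is busy and then acknowledges every request of the next ten time units after a delay between one and two. The \emph{qualitative} problem asks whether $\Pr(\varphi)>0$, or whether $\Pr(\varphi)=1$.

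For $\ltl$ these questions have long been understood \cite{CY95}. For real-time specifications there are two lines of work. The first takes a deterministic timed automaton as the specification \cite{ACD91,DHS09,CHKM11,BKKKR11}. The second, due to Chen, Diciolla, Kwiatkowska and Mereacre \cite{CDKM11}, takes an $\mtl$ formula but considers only a fixed bounded interval of time. Neither covers $\mitl$. Simple response formulae have no deterministic timed automaton \cite{MNP05}, and cutting off time gives no upper bound on the probability of an eventuality. Satisfiability checking does not answer the question either. The $\mitl$ formula $\G_{(0,1)}\neg\jump\wedge\F_{(0,1]}\jump$ is satisfiable, but it asks for a jump after exactly one time unit, which has probability zero. To the best of our knowledge, both the qualitative problem and the approximation of $\Pr(\varphi)$ have remained open for $\mitl$ over unbounded time.

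\step{Contributions}. We solve both problems, for CTMCs and for the larger class of semi-Markov processes. The specification may be any formula of $\mitl[\U,\Si]$ in the continuous semantics, or of $\mtl[\U,\Si]$ in the pointwise semantics. The qualitative problems are EXPSPACE-complete (Theorem~\ref{thm:main}), and $\Pr(\varphi)$ can be computed to any precision (Theorem~\ref{thm:approx}). In the remaining case, $\mtl$ in the continuous semantics, no algorithm approximates $\Pr(\varphi)$ with error below $1/2$ (Theorem~\ref{thm:no}).

The algorithm has two parts. \textbf{1)} Call a behaviour \emph{generic} if no two of its jumps are an integer distance apart. We decide whether an $\mitl$ formula has a generic model (Theorem~\ref{thm:gensat}). \textbf{2)} We reduce the probabilistic questions to this problem (Theorem~\ref{thm:criterion}), by showing that almost every behaviour has a finite prefix after which the truth of $\varphi$ is almost surely fixed.

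The first part uses the main idea of Krishna, Madnani, Mazo and Pandya \cite{KMMP21}. They normalize a word by keeping only the first and the last occurrence of each timing constraint. They also cut time at the integers, where non-adjacency ensures that a unit slot never contains both a lower and an upper bound. We keep the first and the last occurrence of each subformula in each slot. This leaves a bounded list of real numbers, and we show that forbidding coincidences with the numbers on the list is enough to obtain a generic model.

\step{Related Work and Discussion}. Branching-time properties of CTMCs are covered by the logic CSL \cite{ASSB00,BHHK03}. For deterministic timed automata with several clocks, the qualitative problem is decidable and the probability can be approximated \cite{CHKM11,Fu13,FKLXZ18}. Related results hold for semi-Markov processes \cite{BKKKR11} and for classes of stochastic timed automata \cite{STA14}. Determinism plays a similar role in the recent study of timed monitorability \cite{GKLZ25}. We obtain the same two guarantees for $\mitl$. We do not decide whether $\Pr(\varphi)$ equals a given rational strictly between $0$ and $1$. As far as we know, that question is open even for deterministic automata with several clocks.

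Several ingredients have earlier sources. That non-punctual modalities need boundedly many time stamps underlies the decision procedures for $\mitl$ satisfiability, from \cite{AFH96,HR04,MNP06} to the recent \cite{BSV26}. Our cells are a form of the regions of \cite{AD94}. Treating almost sure correctness as correctness on suitably fair paths follows \cite{PZ93}. Courcoubetis and Yannakakis \cite{CY95} remove temporal operators one at a time by refining a finite Markov chain, but a timed operator has no such finite refinement in general. We instead guess which subformulae recur, in the manner of \cite{EKS20}. Undecidability proofs that tolerate small changes of time stamps appear in \cite{HR00,KMNP24}.

\section{Preliminaries}

A map from $\R_{\ge0}$ to a finite set is \emph{finitely variable} if there are cut points $0=x_0<x_1<\cdots$ tending to infinity such that the map is constant on each $(x_i,x_{i+1})$. The cut points and these open intervals are its \emph{pieces}. A \emph{signal} is a finitely variable map $\rho$ from $\R_{\ge0}$ to subsets of a finite set of propositions.

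\step{Metric Temporal Logic}. Formulae of $\mtl[\U,\Si]$ are given by
\[
\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\U_I\varphi\mid\varphi\Si_I\varphi ,
\]
where $I$ is an interval with end points in $\N\cup\{\infty\}$. In $\mitl[\U,\Si]$ we require $\inf I<\sup I$. The continuous semantics of the modalities is as follows.
\begin{itemize}
\item $\rho,t\models\alpha\U_I\beta$ iff there is $t'>t$ with $t'-t\in I$ such that $\beta$ holds at $t'$ and $\alpha$ holds throughout $(t,t')$.
\item $\rho,t\models\alpha\Si_I\beta$ iff there is $0\le t'<t$ with $t-t'\in I$ such that $\beta$ holds at $t'$ and $\alpha$ holds throughout $(t',t)$.
\end{itemize}
We call $t'$ a \emph{witness}, and write $\rho\models\varphi$ for $\rho,0\models\varphi$. An omitted interval is $(0,\infty)$. As usual, $\F_I\beta=\top\U_I\beta$ and $\G_I\beta=\neg\F_I\neg\beta$. The versions $\F^w,\G^w$ include the present time. The size $|\varphi|$ is the number of distinct subformulae. Constants are written in binary unless stated otherwise.

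Let $J\subseteq\R$ be a bounded interval with integer end points and $\inf J<\sup J$. We let $\Diamond_J\beta$ hold at $t$ iff $\beta$ holds at some time $t'\ge0$ in $t+J$, and put $\Box_J\beta=\neg\Diamond_J\neg\beta$. These operators are definable in $\mitl$. A formula is in \emph{normal form} if its only modalities are the operators $\Diamond_J$ and the untimed $\U$ and $\Si$. The following is standard, and is proved in Appendix~\ref{app:nf}.

\begin{lemma}\label{lem:nf}
Every $\mitl[\U,\Si]$ formula has an equivalent normal form of linear size, with the same constants up to sign and the constant $0$. On every signal, its truth value is finitely variable.
\end{lemma}

\step{Semi-Markov Processes}. A semi-Markov process $\M$ has a finite set of states, an initial state $s_{\mathit{in}}$ and a stochastic matrix $P$. Each pair with $P(s,s')>0$ has a delay density. This density is positive almost everywhere on an open interval $I_{s,s'}$ with end points in $\N\cup\{\infty\}$, and is zero outside it. From $s$, the process chooses $s'$ according to $P$, draws a delay from the density, and jumps to $s'$ after that delay. A CTMC is the case of exponential densities, where an absorbing state is given a self-loop. We call $\M$ \emph{effective} if the probability of a step from $s$ to $s'$ with delay in a given rational interval is computable. CTMCs with rational rates are effective.

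A \emph{path} is a sequence $\rho=(s_0,\tau_0)(s_1,\tau_1)\cdots$ with $s_0=s_{\mathit{in}}$, $\tau_0=0$ and $\tau_i\to\infty$, in which every step satisfies $P(s_i,s_{i+1})>0$ and $\tau_{i+1}-\tau_i\in I_{s_i,s_{i+1}}$. Almost every run of $\M$ is a path. A \emph{fragment} is a finite sequence of such steps, starting in any state at any time.

We use the states as propositions, so that a state label is a disjunction of states, and we add a proposition $\jump$. A path is identified with the signal whose value is $\{s_i,\jump\}$ at $\tau_i$ and $\{s_i\}$ on $(\tau_i,\tau_{i+1})$. In the \emph{pointwise} semantics, formulae are evaluated at the times $\tau_i$ only, and the modalities quantify over these times only.

We write $\Pr(\varphi)$ for the probability of the set of paths satisfying $\varphi$, in the completed measure. Measurability will follow from Corollary~\ref{cor:prefix}. Throughout, $c\ge1$ is the largest finite constant of $\varphi$ and $\M$ in absolute value. A \emph{bottom component} is a bottom strongly connected component $B$ of the graph of $P$. We also write $B$ for the disjunction of its states.

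\section{Introducing Generic Paths}

A path or fragment is \emph{generic} if $\tau_j-\tau_i$ is not an integer for any $i\ne j$. Two generic fragments are \emph{similar} if they have the same sequence of states and the same integers $\lfloor\tau_j-\tau_i\rfloor$ for all $i<j$. A \emph{cell} is a similarity class. A \emph{warp} is an increasing bijection $h$ of $\R$ with $h(t+1)=h(t)+1$. Warps preserve every comparison of a difference $t'-t$ with an integer. We apply a warp to a path or fragment by applying it to each time stamp.

\begin{lemma}\label{lem:warp}
If two fragments are similar, some warp maps one to the other. A warp $h$ with $h(0)=0$ maps generic paths to generic paths, maps generic fragments to similar ones, and satisfies $\rho,t\models\varphi$ iff $h(\rho),h(t)\models\varphi$.
\end{lemma}
\begin{proof}
Let the time stamps of the two fragments be $\tau_i$ and $\tau'_i$. Put $h(\tau_i+k)=\tau_i'+k$ for all integers $k$. By genericity this is well defined, and by similarity it is increasing. Interpolating linearly gives a warp. The second claim holds because paths, similarity and the semantics are all defined by comparing differences with integers. \qed
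\end{proof}

A generic path is \emph{rich} if it ends in a bottom component $B$ and, for every generic fragment with states in $B$, contains arbitrarily late fragments similar to it.

\begin{lemma}\label{lem:rich}
Every cell has positive probability when $\M$ is started in its first state. Almost every path is rich.
\end{lemma}
\begin{proof}
The delay vectors of a cell form a non-empty open polyhedron, on which the joint density is positive almost everywhere. This proves the first claim.

Given the states, each difference $\tau_j-\tau_i$ with $i\ne j$ has a density, so almost every path is generic. Almost every path ends in a bottom component $B$ and visits every state of $B$ infinitely often. Fix a cell of $n$ steps in $B$, and consider visits to its first state that are at least $n$ steps apart. After each such visit, the next $n$ steps fall in the cell with the same positive probability, independently of the past. So they almost surely do so infinitely often. There are only countably many cells. \qed
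\end{proof}

\step{The Pointwise Semantics}. For $\varphi\in\mtl[\U,\Si]$, define $\varphi^*$ by keeping propositions and Boolean connectives and putting
\[
(\alpha\U_I\beta)^*=(\jump\to\alpha^*)\U_I(\jump\wedge\beta^*)
\]
if $I$ is non-punctual, and $(\alpha\U_I\beta)^*=\bot$ otherwise. Treat $\Si_I$ in the same way. On a generic path no two jumps are an integer distance apart. Hence $\varphi$ holds pointwise at $\tau_i$ iff the $\mitl$ formula $\varphi^*$ holds continuously at $\tau_i$. By Lemma~\ref{lem:rich} the two formulae have the same probability. For upper bounds it therefore suffices to treat $\mitl$ in the continuous semantics.

\section{Slot Abstraction of Signals}\label{sec:slot}

\begin{theorem}\label{thm:gensat}
Whether some generic path of $\M$ satisfies a given $\mitl[\U,\Si]$ formula $\varphi$ is decidable in space polynomial in $|\M|$, $|\varphi|$ and $c$.
\end{theorem}

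A signal is a path of $\M$ iff exactly one state holds at each time and it satisfies
\[
s_{\mathit{in}}\wedge\jump\wedge\G^w\bigwedge_s\Big(\jump\wedge s\to\bigvee_{s':P(s,s')>0}(s\wedge\neg\jump)\U_{I_{s,s'}}(\jump\wedge s')\Big).
\]
Here finite variability ensures that the jump times diverge. Let $\psi$ be the normal form of the conjunction of these requirements with $\varphi$, and let $\Phi$ be its set of subformulae. Call a signal \emph{generic} if $\jump$ holds only at isolated times, no two of which differ by an integer. We must decide whether a generic signal satisfies $\psi$. There are four steps.

\noindent 1) Normalize each subformula to its first and last occurrence in each slot.\\
2) Describe the truth of all subformulae by local conditions.\\
3) Check these conditions slot by slot in a finite graph, and show that its accepting paths yield generic signals.\\
4) Search the graph in the stated space.

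\step{1) Normalization}. The $n$-th \emph{slot} is $[n,n+1)$. For $Z\subseteq\R_{\ge0}$, let $H_n(Z)$ be the convex hull of $\{x\in[0,1)\mid n+x\in Z\}$. It records where $Z$ first and last occurs in the slot, and whether these two positions are attained. For example, $\{3.2\}\cup(3.5,3.7)$ has hull $[0.2,0.7)$ in slot $3$.

\begin{lemma}\label{lem:hull}
Let $J$ be the interval of an operator $\Diamond_J$. Then $t+J$ meets $Z$ iff it meets $n+H_n(Z)$ for some $n$.
\end{lemma}
\begin{proof}
The part of $t+J$ inside a slot is an initial or a final segment of the slot. Otherwise the slot would contain a point at or below $t+\inf J$ and a point at or above $t+\sup J$, and these are at distance at least $1$. Every point of $n+H_n(Z)$ has a point of $Z$ in the slot at or before it, and one at or after it. So an initial or final segment that meets the hull also meets $Z$. The converse is immediate. \qed
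\end{proof}

\step{2) Local Conditions}. A \emph{labelling} is a finitely variable map $\lambda:\R_{\ge0}\to2^\Phi$, with the integers among its cut points. Its propositions form a signal. It is \emph{correct} if each $\lambda(t)$ is the set of formulae of $\Phi$ that are true at $t$ on this signal. Consider the following conditions, in which $p,\sigma,p'$ range over a cut point, the open piece after it, and the next cut point.
\begin{description}
\item[(L1)] Each $\lambda(t)$ respects $\top$, $\neg$ and $\wedge$.
\item[(L2)] For $\theta=\alpha\U\beta$, each of $\theta\in\lambda(p)$ and $\theta\in\lambda(\sigma)$ is equivalent to
\[
\alpha\in\lambda(\sigma)\ \text{ and }\ \big(\beta\in\lambda(\sigma)\cup\lambda(p')\ \text{ or }\ \alpha,\theta\in\lambda(p')\big).
\]
For $\theta=\alpha\Si\beta$ the same holds with $p$ and $p'$ exchanged.
\item[(L3)] $\Diamond_J\beta\in\lambda(t)$ iff $t+J$ meets $n+H_n(\{u\mid\beta\in\lambda(u)\})$ for some $n$.
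\item[(L4)] No since formula belongs to $\lambda(0)$. For each $\theta=\alpha\U\beta$ there are arbitrarily late $t$ with $\theta\notin\lambda(t)$ or $\beta\in\lambda(t)$.
\end{description}

\begin{lemma}\label{lem:local}
A labelling is correct iff it satisfies (L1)--(L4).
\end{lemma}
\begin{proof}
A correct labelling satisfies the conditions, by the semantics and Lemma~\ref{lem:hull}. For the converse we use induction on $\theta\in\Phi$. Boolean connectives are handled by (L1), and $\Diamond_J$ by (L3) and Lemma~\ref{lem:hull}. For a since formula, (L4) and (L2) determine the label piece by piece from time $0$.

Let $\theta=\alpha\U\beta$. If $\theta$ is true at $t$, then applying (L2) backwards over the finitely many pieces between $t$ and a witness gives $\theta\in\lambda(t)$. If $\theta\in\lambda(t)$ but $\theta$ is false at $t$, then (L2) forces $\alpha$ and $\theta$, and excludes $\beta$, on all later pieces. This contradicts (L4). \qed
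\end{proof}

\step{3) The Slot Graph}. A \emph{summary} is a tuple $z=(K_{-c},\dots,K_c,A,Y)$. Each $K_k$ assigns a possibly empty subinterval of $[0,1)$ to every formula of $\Phi$, and $A\subseteq\Phi$. Let $V(z)$ consist of $0$, $1$ and the end points of all these intervals. We require $Y\subseteq V(z)$. At time $n$, the intended meaning is that $K_k$ gives the hulls in slot $n+k$, that $A$ is the label at $n$, and that $Y$ holds the values already used as the fractional part of a jump.

A \emph{move} from $z$ to $z'=(K'_{-c},\dots,K'_c,A',Y')$ is a map $\mu:[0,1]\to2^\Phi$, with finitely many cut points including $0$ and $1$, such that the following hold.
\begin{description}
\item[(M1)] $\mu(0)=A$, $\mu(1)=A'$, and $\mu$ satisfies (L1) and (L2).
\item[(M2)] For $x<1$, we have $\Diamond_J\beta\in\mu(x)$ iff $x+J$ meets $k+K_k(\beta)$ for some $-c\le k\le c$.
\item[(M3)] $K_0(\beta)$ is the convex hull of $\{x<1\mid\beta\in\mu(x)\}$ for all $\beta\in\Phi$, and $K'_k=K_{k+1}$ for $k<c$.
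\item[(M4)] The set $D=\{x<1\mid\jump\in\mu(x)\}$ consists of cut points and is disjoint from $Y$. Moreover $Y'\supseteq(Y\cup D)\cap V(z')$.
\end{description}
The move \emph{settles} $\theta=\alpha\U\beta$ if $\theta\notin\mu(x)$ or $\beta\in\mu(x)$ for some $x$. A summary is \emph{initial} if all intervals of $K_k$ are empty for $k<0$, and $A$ contains $\psi$ and no since formula.

The \emph{type} of $z$ is obtained by replacing each element of $V(z)$ with its rank. Increasing bijections of $[0,1]$ extend to warps, so they map moves to moves. The \emph{slot graph} has the types as vertices. Each move gives an edge between the types of its two summaries, marked with the formulae it settles. An infinite path in the graph is \emph{accepting} if it starts at an initial type and settles each until formula infinitely often.

\begin{lemma}\label{lem:graph}
Some generic signal satisfies $\psi$ iff the slot graph has an accepting path.
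\end{lemma}
\begin{proof}
Take the correct labelling of a generic model, which is finitely variable by Lemma~\ref{lem:nf}. Define $z_n$ by the intended meaning above, with empty hulls for negative slots. Its last component consists of all $x<1$ in $V(z_n)$ such that $k+x$ is a jump for some integer $k<n$. The labelling of $[n,n+1]$ is a move from $z_n$ to $z_{n+1}$. Indeed, for $t$ in slot $n$ the set $t+J$ meets only the slots $n-c,\dots,n+c$, and (M4) holds by genericity. The resulting path is accepting by (L4).

Conversely, take an accepting path. We lift it to summaries $z_n$ and moves $\mu_n$, one edge at a time. Suppose $z_0,\dots,z_n$ have been built. Let $E_n$ be the finite set consisting of $V(z_0),\dots,V(z_n)$ and the cut points of $\mu_0,\dots,\mu_{n-1}$. Take a move that witnesses the next edge. Its source has the type of $z_n$, so an increasing bijection of $[0,1]$ maps it to $z_n$. The bijection can be chosen freely between consecutive stored values. We can therefore arrange that
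\[
\text{every cut point of $\mu_n$ or element of $V(z_{n+1})$ that lies in $E_n$ lies in $V(z_n)$.}\tag{$*$}
\]

Put $\lambda(n+x)=\mu_n(x)$. By (M3), the component $K_k$ of $z_n$ gives the actual hulls of $\lambda$ in slot $n+k$. Hence $\lambda$ satisfies (L1)--(L4). It is correct by Lemma~\ref{lem:local}, so its signal satisfies $\psi$.

It remains to show that this signal is generic. Jumps are isolated by (M4). Suppose $k+x$ and $n+x$ are both jumps, with $k<n$ and $0\le x<1$. Then $x$ is a cut point of $\mu_k$, so $x\in E_j$ for all $j>k$. As $x$ is also a cut point of $\mu_n$, $(*)$ gives $x\in V(z_n)$. Applying $(*)$ for $j=n-1,\dots,k+1$ gives $x\in V(z_j)$ for all $k<j\le n$. By (M4), $x$ enters the last component of $z_{k+1}$ and stays there up to $z_n$. Then (M4) forbids the jump at $n+x$, a contradiction. \qed
\end{proof}

\step{4) Searching the Graph}. We have $|V(z)|\le2|\Phi|(2c+1)+2$, so a type has size polynomial in $|\Phi|$ and $c$. To verify an edge, guess the joint order of $V(z)\cup V(z')$. We may assume that these values are cut points. Then guess the pieces of $\mu$ from left to right. Store only the last three labels, the current position in the joint order, and the formulae settled so far. Any finite number of extra cut points fits between two consecutive stored values.

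Each condition can be checked during this sweep. (M1) and (M4) are local. The right-hand side of (M2) depends only on the position of $x$ among the values of $V(z)$. For (M3), check that $\beta$ occurs only inside $K_0(\beta)$, that it occurs at each closed end of this interval, and that it occurs on the open piece next to each open end.

Guessing an accepting lasso edge by edge thus takes nondeterministic space polynomial in $|\Phi|$ and $c$. Savitch's theorem completes the proof of Theorem~\ref{thm:gensat}.

\section{From Probability to Generic Satisfiability}\label{sec:prob}

A generic model of $\varphi$ does not by itself imply $\Pr(\varphi)>0$, because it may avoid forever something that almost surely happens. In this section we identify the generic models that do give positive probability. Let $\varphi$ be in normal form. List its subformulae as $\theta_1,\dots,\theta_m=\varphi$, each after its own subformulae. The steps are as follows.

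\noindent 1) Record the limit behaviour of the untimed modalities in a \emph{profile}.\\
2) Show that, given the profile, truth at late times is fixed by a finite \emph{frame}.\\
3) Define \emph{stable} profiles, and show that rich paths have them.\\
4) Show that a generic path with a stable profile has a prefix that decides $\varphi$.

\step{1) Profiles}. The \emph{trigger} of $\theta=\alpha\U\beta$ or $\theta=\alpha\Si\beta$ is $\delta(\theta)=\neg\alpha\vee\beta$. We use two facts.
\begin{description}
\item[(T1)] Suppose $\delta(\theta)$ holds at $u$. The value of $\alpha\U\beta$ at $t<u$ depends only on $\alpha,\beta$ over $(t,u]$. The value of $\alpha\Si\beta$ at $t>u$ depends only on $\alpha,\beta$ over $[u,t)$. This is because a witness beyond $u$ forces $\alpha$ at $u$, hence $\beta$ at $u$, so that $u$ is a witness too.
\item[(T2)] Suppose $\delta(\theta)$ holds nowhere in $[p,\infty)$, that is, $\alpha\wedge\neg\beta$ holds there. Then $\theta$ is constant on $[p,\infty)$. If $\theta$ is an until formula, the constant is false, and its value at $t<p$ depends only on $\alpha,\beta$ over $(t,p)$.
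\end{description}

A \emph{profile} $g$ maps each until or since subformula to one of $\rec$, $\top$, $\bot$. We call the subformula \emph{recurrent} in the first case and \emph{frozen} otherwise. In the \emph{profile of a path}, $\theta$ is recurrent if $\delta(\theta)$ holds at arbitrarily late times. Otherwise $g(\theta)$ is the eventual value of $\theta$, which exists by (T2). So a path has profile $g$ iff it satisfies
\[
\mathsf{Prof}(g)=\bigwedge_{\theta\text{ recurrent}}\G\F\,\delta(\theta)\ \wedge\bigwedge_{\theta\text{ frozen}}\F\G\big(\neg\delta(\theta)\wedge(\theta\leftrightarrow g(\theta))\big).
\]
Let $\gamma^g$ be obtained from $\gamma$ by replacing each outermost frozen subformula $\theta$ with the constant $g(\theta)$. We write $\delta_k$ for $\delta(\theta_k)$.

\begin{lemma}\label{lem:tail}
On a path with profile $g$, each $\theta_k$ agrees with $\theta_k^g$ from some time on.
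\end{lemma}
\begin{proof}
We use induction on $k$. For frozen formulae the claim holds by definition. Otherwise, suppose the arguments of $\theta_k$ agree with their $g$-versions from time $p$ on. Boolean combinations and until formulae then agree from $p$ on, and $\Diamond_J$ formulae from $p+c$ on. A recurrent since formula has a trigger at some $u\ge p$, and agrees after $u$ by (T1). \qed
\end{proof}

\step{2) Frames}. Fix a profile $g$. A \emph{$k$-frame} in a path $\rho$ is a sequence of times $0\le p_0<\dots<p_k\le q_k<\dots<q_0$ such that, for $1\le l\le k$:
\begin{description}
\item[(left)] $p_l\ge p_{l-1}+c$, and if $\theta_l$ is a recurrent since formula then $\delta_l^g$ holds somewhere in $[p_{l-1},p_l)$;
\item[(right)] $q_l\le q_{l-1}-c$, and if $\theta_l$ is a recurrent until formula then $\delta_l^g$ holds somewhere in $(q_l,q_{l-1}]$.
\end{description}
Its \emph{core} is $[p_k,q_k]$. We call $\rho$ \emph{$k$-recurrent} if $\delta_l^g$ holds at arbitrarily late times for every recurrent $\theta_l$ with $l\le k$. In a $k$-recurrent path, the left half of a frame can be built from any $p_0$, by increasing $l$. Independently, the right half can be built from any $q_k\ge p_k$, by decreasing $l$.

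\begin{lemma}\label{lem:frame}
Consider a $k$-frame in a generic path $\rho$.
\begin{enumerate}
\item[(i)] Let $\rho'$ be a path and $h$ a warp with $\rho'(h(t))=\rho(t)$ for all $t\in[p_0,q_0]$. For $l\le k$ and $t\in[p_l,q_l]$, the formula $\theta_l^g$ holds at $t$ in $\rho$ iff it holds at $h(t)$ in $\rho'$.
\item[(ii)] Suppose $\rho$ is in a bottom component $B$ at time $p_0$. Let $\gamma$ be a Boolean combination of $\theta_1^g,\dots,\theta_k^g$ that holds somewhere in the core. Then $\gamma$ holds at arbitrarily late times in every rich path ending in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We use induction on $l$. Propositions, Boolean connectives and frozen formulae are immediate. The arguments of $\theta_l^g$ agree on $[p_{l-1},q_{l-1}]$ by induction. This interval contains $t+J$, which handles $\Diamond_J$. For a recurrent formula it contains a trigger on the appropriate side of $t$, and (T1) applies.

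(ii) Take the fragment of $\rho$ from the last jump at or before $p_0$ to the first jump after $q_0$. Its states lie in $B$. A rich path ending in $B$ contains arbitrarily late similar fragments. Apply Lemma~\ref{lem:warp} and (i) to each of them. \qed
\end{proof}

\step{3) Stable Profiles}. Let $B$ be a bottom component. For a frozen $\theta_k$, put
\[
\mathsf{Rival}_k(B,g)=\F\G\,B\ \wedge\ \G\F\,\delta_k^g\ \wedge\bigwedge_{l<k,\ \theta_l\text{ recurrent}}\G\F\,\delta_l^g .
\]
The pair $(B,g)$ is \emph{stable} if no generic path satisfies any of these formulae.

\begin{lemma}\label{lem:stable}
If a rich path $\rho$ ends in $B$ and has profile $g$, then $(B,g)$ is stable.
\end{lemma}
\begin{proof}
Suppose a generic path $\sigma$ satisfies $\mathsf{Rival}_k(B,g)$ for some frozen $\theta_k$. Then $\sigma$ is $(k-1)$-recurrent. Build the left half of a $(k-1)$-frame in $\sigma$, starting after $\sigma$ has entered $B$. Choose a time after $p_{k-1}$ at which $\delta_k^g$ holds, and build the right half beyond it. By Lemma~\ref{lem:frame}(ii), $\delta_k^g$ holds at arbitrarily late times in $\rho$. By Lemma~\ref{lem:tail}, so does $\delta_k$. This contradicts the assumption that $\theta_k$ is frozen in the profile of $\rho$. \qed
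\end{proof}

\step{4) A Prefix Decides the Formula}.

\begin{lemma}\label{lem:decide}
Let $\rho$ be a generic path that ends in $B$ and has profile $g$, with $(B,g)$ stable. There is an $n$ with the following property. If $\rho'$ is rich and its first $n$ steps are similar to those of $\rho$, then $\rho'\models\varphi$ iff $\rho\models\varphi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tail}, we can choose $p_0$ such that, from $p_0$ on, $\rho$ is in $B$, each $\theta_k$ agrees with $\theta_k^g$, and no trigger of a frozen formula holds. The path $\rho$ is $m$-recurrent, so $p_0$ extends to an $m$-frame. Choose $n$ with $\tau_n>q_0$, and let $\rho'$ be as in the statement. By Lemma~\ref{lem:warp} we may apply a warp to $\rho'$ and assume that it coincides with $\rho$ on $[0,q_0]$. The path $\rho'$ is still rich, and it stays in $B$ from $p_0$ on. By Lemma~\ref{lem:frame}(i), our frame is also a frame in $\rho'$.

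\smallskip\noindent\emph{Claim 1. The path $\rho'$ is $m$-recurrent.}
Let $\theta_k$ be recurrent. In $\rho$, the formula $\delta_k^g$ holds at some time after $p_m$. With a new right half, this time lies in the core of an $m$-frame of $\rho$. Now apply Lemma~\ref{lem:frame}(ii).

\smallskip\noindent\emph{Claim 2. If $\theta_k$ is frozen, then $\delta_k^g$ holds nowhere in $[p_{k-1},\infty)$ in $\rho'$.}
Suppose it holds at $t\ge p_{k-1}$. By Claim~1, the left half $p_0,\dots,p_{k-1}$ extends to a $(k-1)$-frame in $\rho'$ with $t$ in its core. Apply Lemma~\ref{lem:frame}(ii) to this frame, with $\rho'$ itself as the rich path. Then $\delta_k^g$ holds at arbitrarily late times in $\rho'$. With Claim~1 this gives $\rho'\models\mathsf{Rival}_k(B,g)$, contradicting stability.

\smallskip\noindent\emph{Claim 3. For each $k$: (a) $\theta_k$ has the same values in $\rho$ and $\rho'$ on $[0,q_k]$, and (b) in $\rho'$, $\theta_k$ agrees with $\theta_k^g$ on $[p_k,\infty)$.}
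We use induction on $k$. The arguments of $\theta_k$ satisfy (a) on $[0,q_{k-1}]$ and (b) on $[p_{k-1},\infty)$. Propositions and Boolean connectives are immediate, and $\Diamond_J$ follows from the margins of width $c$. Four cases remain.
\begin{itemize}
\item \emph{Recurrent until.} Part (b) holds because the formula looks only at the future. In $\rho$, the formula $\delta_k^g$, and hence $\delta_k$, holds somewhere in $(q_k,q_{k-1}]$. So (a) follows from (T1).
\item \emph{Recurrent since.} Part (a) holds because the formula looks only at the past. In $\rho'$, the formula $\delta_k^g$ holds somewhere in $[p_{k-1},p_k)$. So (b) follows from (T1).
\item \emph{Frozen until.} The trigger $\delta_k$ holds nowhere in $[p_{k-1},\infty)$ in either path. For $\rho$ this is the choice of $p_0$. For $\rho'$ it follows from Claim~2 and (b) for the arguments. By (T2), $\theta_k$ is false there in both paths, so $g(\theta_k)=\bot$, and its earlier values agree. This gives (a) and (b).
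\item \emph{Frozen since.} Part (a) holds because the formula looks only at the past. As in the previous case, $\delta_k$ holds nowhere in $[p_{k-1},\infty)$ in $\rho'$, so $\theta_k$ is constant there. By (a), the constant is the value of $\theta_k$ at $p_{k-1}$ in $\rho$, which is $g(\theta_k)$. This gives (b).
\end{itemize}
The lemma is Claim~3(a) for $k=m$ at time $0$. \qed
\end{proof}

An \emph{initial cell} is the set of paths whose first $n$ steps lie in a given cell starting at $s_{\mathit{in}}$, for some $n$. Lemmas~\ref{lem:stable} and~\ref{lem:decide} give the following.

\begin{corollary}\label{cor:prefix}
Every rich path lies in an initial cell on whose rich paths $\varphi$ is constant. In particular, up to a null set, the paths satisfying $\varphi$ form a countable union of initial cells.
\end{corollary}

\begin{theorem}\label{thm:criterion}
$\Pr(\varphi)>0$ iff there is a stable pair $(B,g)$ such that some generic path satisfies $\varphi\wedge\F\G\,B\wedge\mathsf{Prof}(g)$.
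\end{theorem}
\begin{proof}
If $\Pr(\varphi)>0$, some rich path satisfies $\varphi$. Its component and profile form a stable pair by Lemma~\ref{lem:stable}. Conversely, given such a pair and path, Lemma~\ref{lem:decide} yields an initial cell all of whose rich paths satisfy $\varphi$. These paths have positive probability by Lemma~\ref{lem:rich}. \qed
\end{proof}

\section{Model Checking for $\mitl$ and $\mtl$}

In the next two theorems, $\varphi$ is a formula of $\mitl[\U,\Si]$ in the continuous semantics, or of $\mtl[\U,\Si]$ in the pointwise semantics.

\begin{theorem}\label{thm:main}
Given a semi-Markov process $\M$ and $\varphi$, deciding whether $\Pr(\varphi)>0$ and deciding whether $\Pr(\varphi)=1$ are EXPSPACE-complete. Both are PSPACE-complete if constants are written in unary. The lower bounds hold for CTMCs and future $\mitl$ formulae.
\end{theorem}
\begin{proof}
In the pointwise case, replace $\varphi$ with $\varphi^*$. Put the formula in normal form, and enumerate the pairs $(B,g)$, reusing space. For each pair, the condition of Theorem~\ref{thm:criterion} amounts to at most $m+1$ instances of Theorem~\ref{thm:gensat}. These have polynomial size and constants at most $c$. So $\Pr(\varphi)>0$ is decidable in space polynomial in $|\M|$, $|\varphi|$ and $c$. Also, $\Pr(\varphi)=1$ iff $\Pr(\neg\varphi)=0$. The algorithm reads only the graph of $P$ and the intervals $I_{s,s'}$. The lower bounds are proved in Appendix~\ref{app:lower}. \qed
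\end{proof}

\begin{theorem}\label{thm:approx}
Given an effective semi-Markov process, a formula $\varphi$ and a rational $\varepsilon>0$, one can compute a rational within $\varepsilon$ of $\Pr(\varphi)$.
\end{theorem}
\begin{proof}
Again we may assume the continuous semantics. Put $\mathsf{at}_0=\neg(\top\Si\top)$ and $\mathsf{at}_{i+1}=\jump\wedge(\neg\jump\Si\mathsf{at}_i)$, so that $\mathsf{at}_i$ holds exactly at $\tau_i$. An initial cell $C$ with states $s_i$ and integers $k_{ij}=\lfloor\tau_j-\tau_i\rfloor$ is defined by the $\mitl$ formula
\[
\gamma_C=\bigwedge_i\F^w(\mathsf{at}_i\wedge s_i)\ \wedge\ \bigwedge_{i<j}\F^w\big(\mathsf{at}_i\wedge\F_{(k_{ij},\,k_{ij}+1)}\,\mathsf{at}_j\big).
\]
By Theorem~\ref{thm:main} we can enumerate the initial cells with $\Pr(\gamma_C\wedge\neg\varphi)=0$. By Corollary~\ref{cor:prefix}, their union has probability exactly $\Pr(\varphi)$.

Each cell is an open rational polyhedron in the delays, and hence an effectively enumerable union of rational boxes. The probability of a box is a product of one-step probabilities. So the probability of any finite union of boxes is computable, after splitting the union into disjoint boxes. We thus obtain rational lower bounds $a_j$ that converge to $\Pr(\varphi)$. In the same way we obtain lower bounds $b_j$ that converge to $\Pr(\neg\varphi)$. Stop when $a_j+b_j>1-\varepsilon$. Then $a_j\le\Pr(\varphi)\le1-b_j<a_j+\varepsilon$. \qed
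\end{proof}

In particular, $\Pr(\varphi)$ can be compared with any rational threshold that differs from it. We claim no running time for this approximation. The last theorem, proved in Appendix~\ref{app:no}, shows that non-punctuality is needed in the continuous semantics.

\begin{theorem}\label{thm:no}
Given a CTMC and a future $\mtl$ formula $\varphi$ in the continuous semantics, with the promise that $\Pr(\varphi)\in\{0,1\}$, it is undecidable which value is taken. Hence $\Pr(\varphi)$ cannot be approximated with error below $1/2$.
\end{theorem}

\section{Conclusion}

Model checking CTMCs and semi-Markov processes against $\mitl$ needs neither a deterministic automaton nor a time bound. The qualitative problem has the complexity of $\mitl$ satisfiability, and the probability is a computable real number. Punctual intervals make no difference in the pointwise semantics, and rule out both results in the continuous one. Three questions remain open: exact comparison of $\Pr(\varphi)$ with a threshold, processes with several concurrently running delays, and specifications in the non-adjacent 1-$\tptl$ of \cite{KMMP21}.

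\appendix

\section{Proof of Lemma \ref{lem:nf}}\label{app:nf}

The modalities are strict, so we may assume $0\notin I$. For bounded $I$, let $I'$ be the unbounded interval with the same left end. Then
\[
\alpha\U_I\beta\equiv\Diamond_I\beta\wedge\alpha\U_{I'}\beta .
\]
From right to left, take the earlier of the two witnesses. For $a>0$ we have
\begin{align*}
\alpha\U_{(a,\infty)}\beta&\equiv\Box_{(0,a]}(\alpha\wedge\alpha\U\beta),\\
\alpha\U_{[a,\infty)}\beta&\equiv\Box_{(0,a)}\alpha\wedge\Box_{(0,a]}\big(\beta\vee(\alpha\wedge\alpha\U\beta)\big).
\end{align*}
From left to right, the given witness serves for all the intermediate times. From right to left, evaluate the formula under the last box at time $t+a$. For $\Si$, reflect all the intervals of $\Diamond$ and $\Box$. In the last two identities, also add the conjunct $\Box_{(-a,0]}(\top\Si\top)$, which says that $t\ge a$. Each rewriting adds a bounded number of distinct subformulae.

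Finite variability follows by induction on the normal form. An untimed until or since formula is constant on any open interval on which its arguments are constant. If $Z\ni0$ is a set of cut points for $\beta$, then $\Diamond_J\beta$ can change only at times in $(Z-\inf J)\cup(Z-\sup J)$. \qed

\section{Lower Bounds}

Both reductions use the same CTMC. Let $T$ be a deterministic one-tape Turing machine that never moves left of its starting cell. Let $\Gamma$ consist of the tape symbols (including the blank $\flat$), the pairs of a control state and a tape symbol, and a separator $\#$. As usual, there is a function $f:\Gamma^3\to\Gamma$ giving the next content of a cell from the contents of the cell and its two neighbours. We let $f(x,\#,z)=\#$, so that a head moving onto $\#$ disappears. If $a_0\cdots a_{N-1}$ is $\#$ followed by a configuration, then the recurrence
\begin{equation}\label{eq:rec}
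a_{i+N}=f(a_{i-1},a_i,a_{i+1})
\end{equation}
lists the successive configurations for as long as they fit in $N-1$ cells. The value of $a_{-1}$ is irrelevant.

The CTMC $\M_T$ has the states $(x,y,z,r)\in\Gamma^3\times\mathbb{Z}_3$. For every $z'\in\Gamma$ it has a transition of rate $1$ from $(x,y,z,r)$ to $(y,z,z',r+1)$. It is strongly connected. A path \emph{spells} the sequence of its $y$-components, so $x$ and $z$ are the previous and the next letter. Every finite sequence is spelled by some fragment. We write $[x,y,z]$, $[y]$ and $\mathsf{col}_r$ for the disjunctions of the states with the indicated components.

\subsection{Hardness in Theorem \ref{thm:main}}\label{app:lower}

Let $T$ use at most $N-1$ cells on an input of length $n\ge1$, where $N>n$. Let $a_0\cdots a_{N-1}$ be $\#$ followed by the initial configuration. Let $\mathsf{acc}$ say that the current letter contains the accepting state. In the pointwise semantics, with $\X_I\gamma=\bot\U_I\gamma$, put
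\begin{align*}
\mathsf{init}&=\textstyle\bigwedge_{j\le n}\X^j[a_j]\ \wedge\ \G_{(n(N+1),\,N^2)}[\flat],\\
\mathsf{step}&=\X_{(N,N+1)}\top\ \wedge\ \textstyle\bigwedge_{x,y,z}\big([x,y,z]\to\F_{(N^2,\,N^2+N)}[f(x,y,z)]\big),\\
\chi&=\mathsf{init}\wedge\mathsf{step}\wedge\big(\mathsf{step}\U(\mathsf{step}\wedge\mathsf{acc})\big).
\end{align*}

Suppose $\chi$ holds at some jump. Number this jump $0$, and let jump $L$ witness the until. The delays after jumps $0,\dots,L$ lie in $(N,N+1)$. Hence $\mathsf{init}$ fixes the letters with index at most $\min(L,N-1)$ to their initial values. Moreover, if $i+N\le L$, then jump $i+N$ is the only jump at a distance in $(N^2,N^2+N)$ after jump $i$. So the letters up to $L$ obey \eqref{eq:rec}, and $T$ accepts.

Conversely, suppose $T$ accepts. Take a fragment that spells the computation and at least $N+1$ further letters of \eqref{eq:rec}, with all delays equal to one irrational number in $(N,N+1)$. This fragment is generic, and $\chi$ holds at the start of every fragment similar to it. So every rich path satisfies $\F\chi$.

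Thus $\Pr(\F\chi)$ is $1$ if $T$ accepts and $0$ otherwise. Exponential $N$ with binary constants gives EXPSPACE-hardness. Polynomial $N$ with unary constants gives PSPACE-hardness. The formula $(\F\chi)^*$ gives the same bounds in the continuous semantics. \qed

\subsection{Proof of Theorem \ref{thm:no}}\label{app:no}

We reduce from the halting problem on the empty tape. Let $e$ be the pair of the initial control state and $\flat$. Let $\mathsf{halt}$ say that the current letter contains the halting state. Let $\mathsf{row}$ hold in the states where either $x=\#$ and $y=e$, or $x\ne\#$ and $y\in\{\flat,\#\}$. In the continuous semantics, put
\begin{align*}
\mathsf{diff}_j&=\textstyle\bigvee_r(\mathsf{col}_r\wedge\F_{[1,1]}\mathsf{col}_{r+j}),\\
\mathsf{init}&=[\#]\wedge\mathsf{diff}_0\wedge\F_{(0,1)}\neg[\#]\wedge\G_{(0,1)}\mathsf{row},\\
\mathsf{step}&=\mathsf{diff}_1\vee\Big(\mathsf{diff}_0\wedge\textstyle\bigwedge_{x,y,z}\big([x,y,z]\to\F_{[1,1]}[f(x,y,z)]\big)\Big),\\
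\chi&=\mathsf{init}\wedge\mathsf{step}\wedge(\mathsf{step}\U\mathsf{halt}).
\end{align*}
Let $d(t)$ be the number of jumps in $(t,t+1]$. Then $\mathsf{diff}_j$ holds at $t$ iff $d(t)\equiv j\pmod3$.

Suppose $\chi$ holds at $t_0$ on a generic path, with witness $t_1$. Number the letters $a_0,a_1,\dots$ from the one current at $t_0$, and let $a_L$ be current at $t_1$. By $\mathsf{init}$, the number $N=d(t_0)$ is a positive multiple of $3$.

The function $d$ drops by one when $t$ is a jump, and rises by one when $t+1$ is a jump. By genericity, these two events never coincide. On $[t_0,t_1)$, $\mathsf{step}$ excludes $d\equiv2\pmod3$, so $d$ stays in $\{N,N+1\}$. In particular $d=N$ at every jump in $(t_0,t_1)$, because $d$ has just dropped. Hence \eqref{eq:rec} holds for all $i<L$.

By $\mathsf{init}$, the word $a_0\cdots a_{N-1}$ starts with $\#$ and consists of separators and blocks $e\flat\cdots\flat$. Under \eqref{eq:rec}, each block simulates $T$ from the empty tape until its head disappears. Since $a_L$ contains the halting state, $T$ halts.

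Conversely, suppose $T$ halts within $N-1$ cells, where $N$ is a positive multiple of $3$. Take a fragment that spells the sequence \eqref{eq:rec} from $\#e\flat\cdots\flat$, with $x=\flat$ in its first state. Let all its delays equal one irrational number in $(\frac1{N+1},\frac1N)$, and let it continue for two time units beyond the first halting letter. This fragment is generic. Up to that letter $d\in\{N,N+1\}$, and $d=N$ at the start. So $\chi$ holds at the start of this fragment and, by Lemma~\ref{lem:warp}, at the start of every similar one. Every rich path therefore satisfies $\F\chi$.

By Lemma~\ref{lem:rich}, $\Pr(\F\chi)$ is $1$ if $T$ halts and $0$ otherwise. \qed

\end{document}
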